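\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{questions}[theorem]{Questions}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmr}{\mathrm{r}}
\newcommand{\rmF}{\mathrm{F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\PF}{PF}

\title[The residue inequality with few generators]{The residue inequality for numerical semigroup rings with few generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
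Herzog, Hibi and Stamate asked whether the residue of a numerical semigroup $H$ is at most $g(H)-n(H)$. This is true for three generators, and Herzog and Kumashiro gave a counterexample with eight. We show that it fails in every embedding dimension $v\ge 6$. For each such $v$ the excess is unbounded, and the quotient of the two sides comes arbitrarily close to $17/14$. We also show that the multiplicity of far-flung Gorenstein numerical semigroup rings of embedding dimension $v$ is bounded if and only if $v\le 3$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $H$ be a numerical semigroup, and let $R=K[|H|]\subseteq K[|t|]$ be its semigroup ring over a field $K$. The trace ideal $\tr_R(\omega_R)$ of the canonical module is the sum of the images of all $R$-linear maps $\omega_R\to R$. Its colength
\[
\res(H)=\ell_R(R/\tr_R(\omega_R))
\]
is called the {\it residue} of $H$ (\cite{HHS, HHS2}). Another invariant is $g(H)-n(H)$, where $g(H)$ counts the gaps of $H$ and $n(H)$ counts the elements of $H$ below the Frobenius number. Both vanish exactly when $R$ is Gorenstein. Herzog, Hibi and Stamate \cite{HHS2} asked whether
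\begin{equation}\label{ineq}
\res(H)\le g(H)-n(H)
\end{equation}
always holds, and they proved it for semigroups with three generators. Herzog and Kumashiro \cite{HK} proved it for type at most three. They also showed that it fails, by one, for a semigroup of type five with eight generators (Example \ref{ex:old}).

In this paper we study \eqref{ineq} in terms of the embedding dimension, which bounds the type only when it is at most three (\cite{FGH, H}). To our knowledge, no counterexample with fewer than eight generators was known. We show that six generators suffice, and that \eqref{ineq} then fails even asymptotically.

For instance, the semigroup
\[
H=\langle 300,\, 301,\, 310,\, 311,\, 350,\, 351\rangle
\]
has $\res(H)=905$ and $g(H)-n(H)=890$. More generally, for all $v\ge 6$ and $a\ge 2$ we construct a semigroup $H$ of embedding dimension $v$ with
\[
\frac{\res(H)}{g(H)-n(H)}=\frac{17a-13}{14a+2}
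\]
(Theorem \ref{main}). Hence no error term depending only on the embedding dimension can repair \eqref{ineq}. Our result falls short of a complete answer: we do not decide whether \eqref{ineq} holds in embedding dimensions four and five.

The six-generated examples are {\it far-flung Gorenstein} in the sense of Herzog, Kumashiro and Stamate \cite{HKS}, that is, $\tr_R(\omega_R)$ is the conductor of $R$. We verify this with the sum-set criterion of \cite{HKS}. That paper bounds the multiplicity of such rings in terms of the type, and semigroups attaining the bound are studied in \cite{Su}. We show that the embedding dimension gives no bound once it is at least four (Theorem \ref{thm:mult}).

In Section \ref{sec2} we collect two lemmas on the residue. Section \ref{sec3} contains the construction and the computation of its invariants. We apply it to \eqref{ineq} in Section \ref{sec4}, and we treat the multiplicity in Section \ref{sec5}.

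We use the following notation. The set of non-negative integers is $\NN_0$. The multiplicity, embedding dimension and Frobenius number of $H$ are $\rme(H)$, $v(H)$ and $\rmF(H)$. The set $\PF(H)$ consists of the integers $x\notin H$ with $x+h\in H$ for all $0\ne h\in H$, and the type is $\rmr(H)=|\PF(H)|$. For $X,Y\subseteq \ZZ$ we put
\[
X+Y=\{x+y : x\in X,\ y\in Y\}, \qquad X-Y=\{z\in\ZZ : z+Y\subseteq X\}.
\]

\section{The residue and the canonical ideal}\label{sec2}

Let $F=\rmF(H)$, and set
\[
\Omega_H=\{x\in\ZZ : F-x\notin H\}.
\]
Then $H\subseteq \Omega_H\subseteq\NN_0$ and $\Omega_H+H=\Omega_H$. The monomials $t^x$ with $x\in\Omega_H$ generate a fractional ideal $C\cong\omega_R$, and $\tr_R(\omega_R)=(R:C)C$ (see \cite{HHS}). Therefore
\[
\res(H)=|H\setminus \tr(H)|, \quad\text{where}\quad \tr(H)=(H-\Omega_H)+\Omega_H.
\]
In the interval $[0,F]$, the set $\Omega_H$ has $g(H)$ elements and $H$ has $n(H)$ elements. Hence
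\begin{equation}\label{eq:gn}
g(H)-n(H)=|\Omega_H\setminus H|=F+1-2n(H).
\end{equation}
We call $H$ {\it far-flung Gorenstein} if $\tr(H)=\{z\in\ZZ : z>F\}$. In this case $\res(H)=n(H)$.

The next lemma is one direction of \cite[Theorem 2.5 and Proposition 6.1]{HKS}. We repeat the short argument.

\begin{lemma}\label{lem:ffg}
If $\Omega_H+\Omega_H$ contains $0,1,\dots,\rme(H)-1$, then $H$ is far-flung Gorenstein.
\end{lemma}

\begin{proof}
The set $\Omega_H+\Omega_H$ is stable under adding $\rme(H)$, so it equals $\NN_0$. For $z\in \ZZ$ and $x\in\Omega_H$, we have $z+x\in H$ if and only if $F-z-x\notin\Omega_H$. Thus
\[
z\in H-\Omega_H \iff F-z\notin\Omega_H+\Omega_H \iff z>F.
\]
Since $0\in\Omega_H\subseteq \NN_0$, it follows that $\tr(H)=\{z : z>F\}$.
\end{proof}

\begin{example}[\cite{HK}; see also {\cite[Example 5.4]{HKS}}]\label{ex:old}
Let $H=\langle 13,14,15,16,17,18,21,23\rangle$. Then $F=25$, $n(H)=9$ and $\{0,1,3,5,6\}\subseteq\Omega_H$. Lemma \ref{lem:ffg} gives $\res(H)=9$, while $g(H)-n(H)=8$.
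\end{example}

To increase the embedding dimension we use a standard gluing (see \cite{RG}).

\begin{lemma}\label{lem:glue}
Let $a_1,\dots,a_v$ be the minimal generators of $H$, and let $b\in H$ be odd and larger than every $a_i$. Set $H'=\langle 2a_1,\dots,2a_v,b\rangle$. Then $v(H')=v+1$,
\[
\res(H')=2\res(H), \quad\text{and}\quad g(H')-n(H')=2\,(g(H)-n(H)).
\]
\end{lemma}

\begin{proof}
Every integer is uniquely of the form $2x+\varepsilon b$ with $x\in\ZZ$ and $\varepsilon\in\{0,1\}$. For $X\subseteq\ZZ$, let
\[
X'=\{2x+\varepsilon b : x\in X,\ \varepsilon\in\{0,1\}\}.
\]
If $X$ and $Y$ are stable under adding elements of $H$, then $X'+Y'=(X+Y)'$, because $b\in H$. In particular, the two meanings of $H'$ agree.

The element $b$ is the least odd element of $H'$. An expression of $2a_i$ involving $b$ would use $b$ at least twice, which is impossible since $b>a_i$. Hence the given generators of $H'$ are minimal.

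We have $\rmF(H')=2F+b$ and
\[
\rmF(H')-(2x+\varepsilon b)=2(F-x)+(1-\varepsilon)b.
\]
Thus $\Omega_{H'}=(\Omega_H)'$. Suppose that $2x+\varepsilon b\in H'-\Omega_{H'}$. Adding $2y$ for $y\in\Omega_H$, we get $x\in H-\Omega_H$. Conversely, $(H-\Omega_H)'+(\Omega_H)'\subseteq H'$. Therefore $H'-\Omega_{H'}=(H-\Omega_H)'$, and so $\tr(H')=\tr(H)'$. The two formulas follow, since $|X'\setminus Y'|=2\,|X\setminus Y|$.
\end{proof}

\section{Far-flung Gorenstein semigroups from digit expansions}\label{sec3}

Throughout this section, fix $q\ge 1$ and a sequence $\mathbf{c}=(c_1,\dots,c_q)$ of integers $c_j\ge 2$. Set
\[
k=1+\sum_{j=1}^q (c_j-1), \qquad P=c_1\cdots c_q, \qquad m=kP.
\]
Let $w_0=0$, $w_1=1$, and $w_{j+1}=c_jw_j$ for $1\le j\le q$. Thus $w_{q+1}=P$. Each integer $0\le y<P$ has a unique expansion
\[
y=y_1w_1+\dots+y_qw_q \quad\text{with}\quad 0\le y_j<c_j.
\]
We write $s(y)=y_1+\dots+y_q$. Then $s(y)\le k-1$, with equality only for $y=P-1$.

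\begin{definition}\label{def:H}
We set
\[
H_{\mathbf c}=\langle\, m+kw_j,\ \ m+kw_j+1 \ :\ 0\le j\le q\,\rangle .
\]
\end{definition}

These $2q+2$ numbers are distinct and lie in $[m,2m)$, and they include $m$ and $m+1$. Hence $H_{\mathbf c}$ is a numerical semigroup with $\rme(H_{\mathbf c})=m$ and $v(H_{\mathbf c})=2q+2$.

Every $z\in\NN_0$ can be written uniquely as
\begin{equation}\label{eq:coord}
z=\ell m+ky+i \quad\text{with}\quad \ell\ge 0,\quad 0\le y<P,\quad 0\le i<k.
\end{equation}
We call $\ell$ the {\it level} of $z$.

\begin{proposition}\label{prop:member}
The integer $z$ in \eqref{eq:coord} belongs to $H_{\mathbf c}$ if and only if $\ell\ge i$ and $\ell\ge s(y)$.
\end{proposition}

\begin{proof}
Suppose that the two inequalities hold. Take $y_j$ copies of $m+kw_j$ for $1\le j\le q$, and $\ell-s(y)$ copies of $m$. Add $1$ to $i$ of these $\ell$ numbers. This expresses $z$ as a sum of generators.

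Conversely, let $z$ be a sum of $u$ generators. Then $u\le \ell$ and
\[
z=um+kY+I,
\]
where $0\le I\le u$ and $Y$ is a sum of at most $u$ of the numbers $w_1,\dots,w_q$, with repetitions allowed. If $\ell\ge k-1$, there is nothing to prove. Let $\ell\le k-2$. Then $I<k$. Since $k$ divides $m$, we obtain $i=I\le \ell$ and $Y=(\ell-u)P+y$.

In the sum for $Y$, replace $c_j$ copies of $w_j$ by one copy of $w_{j+1}$ as long as this is possible for some $1\le j\le q$. Each step lowers the number of summands. At the end $w_j$ occurs fewer than $c_j$ times, and hence exactly $y_j$ times, for $1\le j\le q$. Therefore $s(y)\le u\le \ell$.
\end{proof}

The number $k$ was chosen so that the two conditions in Proposition \ref{prop:member} become vacuous at the same level. This makes the canonical ideal contain the classical additive basis formed by an interval and an arithmetic progression (cf.\ \cite{Ro}).

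\begin{theorem}\label{thm:ffg}
Let $H=H_{\mathbf c}$. Then the following hold.
\begin{enumerate}[{\rm (i)}]
\item $\rmF(H)=(k-1)m-1$.
\item $H$ is far-flung Gorenstein.
\item $\rmr(H)=k+P-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): By Proposition \ref{prop:member}, every gap has level at most $k-2$. The gaps of level $k-2$ are the numbers $(k-2)m+ky+i$ with $i=k-1$ or $y=P-1$. The largest of them is $(k-1)m-1$.

(ii): For $z=(k-2)m+ky+i$ we have
\[
\rmF(H)-z=k(P-1-y)+(k-1-i).
\]
By the description of the gaps in (i), $\Omega_H$ contains both
\[
\{0,1,\dots,k-1\} \quad\text{and}\quad \{0,k,2k,\dots,(P-1)k\}.
\]
The sum of these two sets is $\{0,1,\dots,m-1\}$, so Lemma \ref{lem:ffg} applies.

(iii): The $k+P-1$ gaps of level $k-2$ belong to $\PF(H)$, and negative integers do not, since $H$ has gaps in every level $0,\dots,k-2$ and is described by Proposition \ref{prop:member}. More precisely, a negative $x\in \PF(H)$ would have $x+m\in H$ with $x+m<m$, so $x=-m$; but then $x+(m+1)=1\notin H$.

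Let $z$ be a gap of level $\ell<k-2$. If $i=k-1$ or $y=P-1$, then $z+m$ is a gap. Otherwise, if $i>\ell$, then $z+(m+1)$ is a gap. In the remaining case $s(y)>\ell$ and $y_j<c_j-1$ for some $j$, and then $z+(m+kw_j)$ is a gap. Hence $z\notin\PF(H)$.
\end{proof}

We can now compute both sides of \eqref{ineq}.

\begin{proposition}\label{prop:count}
Let $H=H_{\mathbf c}$ and $\sigma=\frac{1}{12}\sum_{j=1}^q(c_j^2-1)$. Then
\begin{align*}
\res(H)&=P\left(\frac{(k-1)(3k-1)}{8}-\frac{\sigma}{2}\right),\\
g(H)-n(H)&=P\left(\frac{k^2-1}{4}+\sigma\right).
\end{align*}
\end{proposition}

\begin{proof}
By Theorem \ref{thm:ffg}, $\res(H)=n(H)$ is the number of elements of $H$ of level at most $k-2$. For fixed $y$ and $s(y)\le \ell\le k-2$, there are $\ell+1$ admissible values of $i$. Therefore
\[
n(H)=\sum_{y=0}^{P-1}\ \sum_{\ell=s(y)}^{k-2}(\ell+1)
=\sum_{y=0}^{P-1}\left[\binom{k}{2}-\binom{s(y)+1}{2}\right].
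\]
If $y$ is uniformly distributed in $\{0,\dots,P-1\}$, then its digits are independent and uniformly distributed. Thus $s(y)$ has mean $(k-1)/2$ and variance $\sigma$. The mean of $\binom{s(y)+1}{2}$ is then
\[
\frac12\left(\sigma+\frac{(k-1)^2}{4}+\frac{k-1}{2}\right)=\frac{\sigma}{2}+\frac{k^2-1}{8}.
\]
This gives the first formula. The second follows from \eqref{eq:gn} and $\rmF(H)+1=k(k-1)P$.
\end{proof}

\section{Failure of the inequality with six or more generators}\label{sec4}

We first determine which of the semigroups $H_{\mathbf c}$ violate \eqref{ineq}.

\begin{proposition}\label{prop:excess}
Let $H=H_{\mathbf c}$ and $d_j=c_j-1$. Then
\[
\res(H)-(g(H)-n(H))=\frac{P}{4}\left(\sum_{1\le i<j\le q}d_id_j-2\sum_{j=1}^q d_j\right).
\]
In particular, for $q=2$ the inequality \eqref{ineq} fails if and only if $(c_1-3)(c_2-3)>4$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:count}, the left-hand side equals
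\[
\frac{P}{8}\bigl((k-1)(k-3)-12\sigma\bigr).
\]
Now substitute $k-1=\sum_j d_j$ and $12\sigma=\sum_j(d_j^2+2d_j)$. For $q=2$, note that $d_1d_2-2d_1-2d_2=(c_1-3)(c_2-3)-4$.
\end{proof}

\begin{example}\label{ex:new}
For $\mathbf c=(5,6)$ we have $k=10$, $P=30$ and
\[
H_{\mathbf c}=\langle 300,301,310,311,350,351\rangle .
\]
The Frobenius number is $2699$, and the elements of $H_{\mathbf c}$ below it are distributed as follows.
\[
\begin{array}{|c||rrrrrrrrr|}\hline
\text{level} & 0&1&2&3&4&5&6&7&8\\ \hline
\text{number of elements} & 1&6&18&40&75&120&168&216&261\\ \hline
\end{array}
\]
Thus $\res(H_{\mathbf c})=905$, while $g(H_{\mathbf c})-n(H_{\mathbf c})=2700-2\cdot 905=890$.
\end{example}

The following is our main result.

\begin{theorem}\label{main}
Let $v\ge 6$ and $a\ge 2$. Then there is a numerical semigroup $H$ of embedding dimension $v$ such that
\begin{align*}
\res(H)&=2^{v-6}\cdot\frac{a^2(a-1)(17a-13)}{12},\\
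g(H)-n(H)&=2^{v-6}\cdot\frac{a^2(a-1)(7a+1)}{6}.
\end{align*}
Hence \eqref{ineq} fails for every $a\ge 6$. As $a\to\infty$, the difference of the two sides tends to infinity and their quotient tends to $17/14$.
\end{theorem}

\begin{proof}
Let $\mathbf c=(a,a)$. Then $k=2a-1$, $P=a^2$ and $\sigma=(a^2-1)/6$. With $m=a^2(2a-1)$, we have
\[
H_{\mathbf c}=\langle m,\ m+1,\ m+k,\ m+k+1,\ m+ak,\ m+ak+1\rangle .
\]
Proposition \ref{prop:count} gives the two formulas for $v=6$. For larger $v$, apply Lemma \ref{lem:glue} $v-6$ times. The difference of the two expressions is $2^{v-6}a^2(a-1)(a-5)/4$, and the last assertions follow.
\end{proof}

With more generators the quotient can be made larger.

\begin{corollary}\label{cor:const}
Let $q\ge 2$ and $v\ge 2q+2$. Suppose that $\lambda$ and $\mu$ are real numbers such that
\[
\res(H)\le \lambda\,(g(H)-n(H))+\mu
\]
for all numerical semigroups $H$ of embedding dimension $v$. Then $\lambda\ge (9q-1)/(6q+2)$.
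\end{corollary}

\begin{proof}
Take $c_1=\dots=c_q=a$. Then $k-1=q(a-1)$ and $\sigma=q(a^2-1)/12$. By Proposition \ref{prop:count},
\[
\frac{\res(H_{\mathbf c})}{g(H_{\mathbf c})-n(H_{\mathbf c})}=\frac{9q(a-1)-a+5}{6q(a-1)+2a+14}.
\]
As $a\to\infty$, this quotient tends to $(9q-1)/(6q+2)$, and $g(H_{\mathbf c})-n(H_{\mathbf c})$ tends to infinity. Lemma \ref{lem:glue} raises the embedding dimension to $v$ without changing the quotient.
\end{proof}

\begin{remark}\label{rem:four}
For $q=1$ the construction gives
\[
H=\langle k^2,\ k^2+1,\ k^2+k,\ k^2+k+1\rangle,
\]
which is far-flung Gorenstein of multiplicity $k^2$ and type $2k-1$. Here
\[
\frac{\res(H)}{g(H)-n(H)}=\frac{2k-1}{2k+2}.
\]
So \eqref{ineq} holds for these four-generated semigroups, but the quotient tends to $1$.
\end{remark}

\section{The multiplicity in a fixed embedding dimension}\label{sec5}

A modification of the semigroups in Remark \ref{rem:four} gives far-flung Gorenstein rings of large multiplicity in every embedding dimension $v\ge 4$.

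\begin{theorem}\label{thm:mult}
The multiplicity of far-flung Gorenstein numerical semigroup rings of embedding dimension $v$ is bounded if and only if $v\le 3$. More precisely, the following hold.
\begin{enumerate}[{\rm (i)}]
\item If $v\le 3$, then the multiplicity is at most $3$.
\item If $v\ge 4$, then the multiplicity $k^2+v-4$ occurs for every $k\ge 3$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i): This case is known (see \cite{HHS2}). The type $r$ is at most $2$ by \cite{H}, and the multiplicity of a far-flung Gorenstein ring of type $r$ is at most $\binom{r+1}{2}$ by \cite[Corollary 2.7]{HKS}.

(ii): Let $p=v-4$ and $m=k^2+p$. Set
\[
H_0=\langle m,\ m+1,\ m+k,\ m+k+1\rangle, \qquad H=H_0\cup\{z\in\ZZ : z\ge (k-1)m\}.
\]
Then $H$ is a numerical semigroup of multiplicity $m$. The sums of $u$ generators of $H_0$ are the numbers $um+kj+i$ with $0\le i,j\le u$. For $u\le k-1$ we have $kj+i\le k^2-1<m$. Hence, for $0\le \ell\le k-1$,
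\begin{equation}\label{eq:levels}
H_0\cap[\ell m,(\ell+1)m)=\{\ell m+kj+i : 0\le i,j\le \ell\}.
\end{equation}

We determine the minimal generators of $H$. The four generators of $H_0$ are smaller than $2m$, so they are minimal. No element $z\ge km$ is a minimal generator, since $z-m$ is a nonzero element of $H$. By \eqref{eq:levels}, the elements of $H\setminus H_0$ below $km$ are the $p$ numbers
\[
(k-1)m+k^2,\ \dots,\ (k-1)m+k^2+p-1.
\]
If one of them were a sum of two nonzero elements of $H$, then both summands would be smaller than $(k-1)m$. They would then lie in $H_0$, and so would their sum, which is a contradiction. Therefore $v(H)=4+p=v$.

By \eqref{eq:levels} with $\ell=k-2$, the number $(k-2)m+x$ is a gap of $H$ whenever $k(k-1)\le x<m$, and also whenever $x=kj+k-1$ with $0\le j<k$. In particular $\rmF(H)=(k-1)m-1$, and $\Omega_H$ contains
\[
\{0,1,\dots,k+p-1\} \quad\text{and}\quad \{p,\ p+k,\ \dots,\ p+(k-1)k\}.
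\]
The first set contains $0,\dots,p-1$, and the sum of the two sets contains $p,\dots,m-1$. Since $0\in\Omega_H$, Lemma \ref{lem:ffg} shows that $H$ is far-flung Gorenstein.
\end{proof}

By Theorem \ref{main} and \cite{HHS2}, the least embedding dimension in which \eqref{ineq} fails is $4$, $5$ or $6$.

\begin{questions}
\begin{enumerate}[{\rm (i)}]
\item Does \eqref{ineq} hold for all numerical semigroups with four or five generators?
\item Is $17/14$ the supremum of $\res(H)/(g(H)-n(H))$ over the non-symmetric numerical semigroups with six generators?
\end{enumerate}
\end{questions}

\end{document}
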